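\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\sR}{{}^*{\mathbb R}}
\newcommand{\sZ}{{}^*{\mathbb Z}}
\newcommand{\sC}{{}^*{\mathbb C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\Qed}{\hfill$\Box$\medskip}
\newcommand{\Proof}[1]{\medskip\noindent{\bf Proof of #1.}}
\newcommand{\Step}[1]{\smallskip\noindent\underline{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Periodic tilings and spectra of nearly convex sets\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A measurable set $E\subset\RR^n$ of finite positive measure {\em tiles by translations} if, for some discrete set $T$, almost every point lies in exactly one of the sets $E+t$, $t\in T$. We then call $T$ a {\em translation set}. The tiling is a {\em lattice tiling} if $T$ is a lattice, and it is {\em periodic} if $T$ is a finite union of translates of one lattice.

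By the theorem of Venkov \cite{V} and McMullen \cite{M}, a convex body which tiles by translations has a lattice tiling. Kolountzakis and {\L}aba \cite{KL} asked what becomes of this theorem for sets which are only close to convex. They showed that it remains true near an interval and near a square. In $\RR^3$, however, they found tiles arbitrarily close to the cube which have no lattice tiling. Their examples tile with two translates of a lattice. We prove that in $\RR^3$ nothing worse can happen, near the cube or near any other convex body.

In particular, nearly convex sets in $\RR^3$ satisfy the {\em periodic tiling conjecture}, the statement that every translational tile has a periodic tiling. This statement is true for bounded subsets of $\RR$ \cite{LW}, for topological discs in $\RR^2$ \cite{GN}, \cite{Ke}, and in $\ZZ^2$ \cite{Bh}, \cite{GT1}; see \cite{DGGM} for recent work in $\RR^2$. It is false in high dimensions \cite{GT2}. Recent preprints give a counterexample in $\RR^3$ \cite{OAI} and show that tiling by a single polycube is undecidable \cite{DL}, so some restriction on a three-dimensional tile is necessary. Besides convex bodies, there are positive results for finite subsets of $\ZZ^3$ of special cardinalities \cite{Sz}, \cite{Kh}. Our restriction concerns only volume: the tile need not be connected, and its boundary may have positive measure.

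A second motivation is the conjecture of Fuglede \cite{Fug} that $E$ tiles if and only if it is {\em spectral}, that is, $L^2(E)$ has an orthogonal basis of exponentials. This is true for convex bodies \cite{LM}, but there are tiles which are not spectral in $\RR^3$ \cite{FMM} and even in $\RR^2$ \cite{Zh}. The implication ``tiling $\Rightarrow$ spectral'' was proved in \cite{KL} for near-squares. We obtain it for all nearly convex sets in $\RR^3$.

We now state our results.

\begin{theorem}\label{th:main}
There is an absolute constant $\delta>0$ with the following property. Let $E\subset\RR^3$ be a measurable set which tiles by translations and satisfies
\[ |E|\ge(1-\delta)\,|{\rm conv}\,E|. \]
Then $E$ has a translation set which is a union of at most two translates of a lattice.
\end{theorem}

The theorem applies to every tile with $[0,1]^3\subset E\subset[-\epsilon,1+\epsilon]^3$, if $\epsilon$ is small. By \cite[Theorem 3]{KL}, the number two cannot be lowered. The second translate is needed only near parallelepipeds:

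\begin{theorem}\label{th:lattice}
Let $K\subset\RR^3$ be a convex body other than a parallelepiped. There is $\delta=\delta(K)>0$ such that every translational tile $E\subset K$ with $|E|\ge(1-\delta)|K|$ has a lattice tiling.
\end{theorem}

\begin{corollary}\label{cor}
Every set which satisfies the assumptions of Theorem \ref{th:main} is spectral.
\end{corollary}

The proof uses compactness and gives no numerical value of $\delta$. We do not prove that nearly convex spectral sets tile, and we do not treat dimensions above three.

The planar argument of \cite{KL} compares the tiles around one corner. Our method is different. We show in Section \ref{sec:diff} that the translation set satisfies an exact difference equation, whose steps are close to three vectors determined by the convex body. Together with Section \ref{sec:generic}, this forces the tiles into exactly periodic columns or layers. From these, and from their reflections in a point, we assemble a new tiling.

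\section{Preliminaries}

We prove both theorems by contradiction. Let $E_k$ be counterexamples with $\delta\to0$. Put $K_k={\rm conv}\,E_k$ for Theorem \ref{th:main} and $K_k=K$ for Theorem \ref{th:lattice}. After affine maps (John's theorem) and passage to a subsequence, $K_k$ converges to a convex body $P$.

For fixed $\eta>0$ and large $k$, the set $E_k$ contains almost every point of $K_k$ at distance at least $\eta$ from the boundary. The argument is that of \cite[Corollary 1]{KL}. Otherwise such a point lies in a translate $E_k+v$ essentially disjoint from $E_k$. Then $|K_k\cap(K_k+v)|$ is at least a constant times $\eta^3$, but also at most $2|K_k\setminus E_k|$.

Let $E$ and $T$ be the ultraproducts of the $E_k$ and of their translation sets. They are internal subsets of $\sR^3$; see \cite{Go} for this language. We use transfer, countable saturation and overspill. By transfer, it suffices to prove:

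\begin{quote}
$(*)$ $E$ tiles with at most two translates of a lattice, and it has a lattice tiling if $P$ is not a parallelepiped.
\end{quote}

Integers and finite sets are standard unless we say otherwise. Let $G$ be the group of vectors bounded by a standard constant, and let $\bar x$ be the standard part of $x\in G$. We write $x\approx y$ if $\bar x=\bar y$, and we say that $x$ is {\em near} a standard set if $\bar x$ belongs to it. An identity holds {\em on $G$} if it holds almost everywhere on each standard ball. An object with periods in $G$ is extended periodically beyond $G$ when necessary; thus a periodic tiling of $G$ gives a tiling of $\sR^3$. We may put the origin anywhere, and once it is chosen we also write $T$ for $T\cap G$.

Put $f=\one_E$ and $\delta_T=\sum_{t\in T}\delta_t$, so that $f*\delta_T=1$. We write $e(s)=e^{2\pi is}$, $\tau_v$ for translation by $v$, and $\Delta_v=\tau_v-1$. We refer to the points $t\in T$ as tiles, and call $P+\bar t$ the {\em shadow} of $t$. The shadows tile $\RR^3$. A point near the interior of a union of shadows can be covered only by the corresponding tiles. By the theorems of Venkov--McMullen and Fedorov \cite[Section 32]{Gr}, $P$ is a zonotope of one of five types: a parallelepiped, a hexagonal prism, a rhombic dodecahedron, an elongated dodecahedron or a truncated octahedron.

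We need two simple lemmas, the first of which is well known.

\begin{lemma}\label{lm:reflect}
If $T$ is a translation set for $E$, so is $-T$.
\end{lemma}

\Proof{Lemma \ref{lm:reflect}}
The sets $-E+t$, $t\in T$, are essentially disjoint. By \cite{K} (see \cite[Theorem 4]{KL}), if two sets of equal measure both pack with $T$ and one of them tiles with $T$, then so does the other. Hence $-E$ tiles with $T$.
\Qed

\begin{lemma}\label{lm:small}
Let $\phi$ be an internal integrable function on a torus, supported near one point. If $\mu*\phi=0$ for a nonzero measure $\mu$ with finite support, then $\phi=0$.
\end{lemma}

\Proof{Lemma \ref{lm:small}}
Group the atoms of $\mu$ by their standard parts. Different groups produce disjoint supports, so each group annihilates $\phi$. Lift one group and $\phi$ to Euclidean space. Their Fourier transforms are entire functions with product zero.
\Qed

\section{Difference equations}\label{sec:diff}

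In this section $n=2$ or $3$, $P$ is a convex body which tiles $\RR^n$, and $f$ is any internal function supported near $P$ with $\int|f-\one_P|\approx0$.

For $n=3$, choose a facet $F$ and an edge of $F$. Let $a_1$ be the edge vector, $a_2$ the translation between this edge and the opposite edge of $F$, and $a_3$ the translation between $F$ and the opposite facet. For $n=2$, let $a_1$ be an edge vector and $a_2$ the translation to the opposite edge. We call $a_1,\dots,a_n$ a {\em frame} of $P$ (compare \cite{GKRS}); signs are immaterial. The standard basis is a frame of the unit cube.

A {\em configuration} is a function $\nu:G\to\sC$ with finitely many values and with a bounded number of nonzero values in each unit ball. We regard it as an atomic measure. A family of configurations is {\em uniform} if the set of values and the bound are common to all its members. Note that $\Delta_v^2\nu=0$ implies $\Delta_v\nu=0$. Call a subgroup $\Lambda\subset G$ {\em discrete} if $x\mapsto\bar x$ maps it isomorphically onto a discrete group $\bar\Lambda$. The periods of a nonzero configuration form a discrete group. In particular, no nonzero period is infinitesimal.

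\begin{theorem}\label{th:diff}
Fix a frame of $P$, and let ${\cal N}$ be a uniform family of configurations with $f*\nu=0$ on $G$. Then there is a finite set $U$, each of whose elements is $\approx a_i$ for some $i$, such that $\prod_{u\in U}\Delta_u\nu=0$ for all $\nu\in{\cal N}$.
\end{theorem}

Let $\Lambda$ be discrete. Each frame vector in $\QQ\bar\Lambda$ is the standard part of a unique $u\in\QQ\Lambda$. Let $\Pi_\Lambda$ be the product of the corresponding $\Delta_u$.

\begin{lemma}\label{lm:compact}
If $\nu$ is $\Lambda$-periodic, has finitely many atoms modulo $\Lambda$, and $f*\nu=0$, then $\Pi_\Lambda\nu=0$.
\end{lemma}

\Proof{Lemma \ref{lm:compact}}
For $\xi$ with $\xi\cdot\Lambda\subset\sZ$ put $\ft\nu(\xi)=\sum_{x\bmod\Lambda}\nu(x)e(-\xi\cdot x)$. Then $\ft f(\xi)\ft\nu(\xi)=0$. Choose a finitely generated group $\Xi\subset G$ of such vectors so that $\bar\Xi$ spans $\RR^n$, $\Xi$ separates the atoms of $\Pi_\Lambda\nu$ modulo $\Lambda$, and the character $e(\bar\xi\cdot a_i)$ of $\Xi$ has infinite order whenever $a_i\notin\QQ\bar\Lambda$. (Complete a basis of $\Lambda$ by standard vectors. Take the dual basis, and suitable standard multiples of those dual vectors which are orthogonal to $\Lambda$.) It suffices to show that $\ft{\Pi_\Lambda\nu}=0$ on $\Xi$.

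By Brion's formula \cite{Br}, $\ft{\one_P}(\xi)=\sum_pR_p(\xi)e(-\xi\cdot p)$, where $p$ runs over the vertices and the rational function $R_p$ is the Fourier transform of the cone of directions at $p$. Let $\Phi(\xi)$ be $\ft{\one_P}(\bar\xi)$ multiplied by a common denominator. Since $\ft f(\xi)\approx\ft{\one_P}(\bar\xi)$, we have $\Phi\,\ft\nu=0$ on $\Xi$, exactly. Both factors are exponential polynomials on $\Xi$. On some subgroup $\Xi'$ of finite index, the characters in them generate a torsion-free group. On each coset of $\Xi'$, the exponential polynomials with characters in this group form an integral domain. So on each coset either $\ft\nu$ or $\Phi$ vanishes identically.

Suppose that $\Phi=0$ on $\xi_0+\Xi'$. Group the vertices by the characters which they induce on $\Xi'$. For each group, $\sum R_p\,e(-\bar\xi_0\cdot p)=0$ as a rational function. Take the residue along $\xi\cdot a_1=0$ and then, if $n=3$, along $\xi\cdot a_2=0$. This kills $R_p$ except at the $2^n$ endpoints of the chosen edge and of its translates by the frame. At these points the residues are nonzero and equal up to alternating signs. Hence $\prod_i(1-e(\bar\xi\cdot a_i))=0$ on the coset, and so one factor vanishes there identically. For this $i$ we have $a_i=\bar u$ with $u\in\QQ\Lambda$. On the coset, $\xi\cdot u$ is a standard rational number infinitely close to an integer, so it is an integer. Thus $\ft{\Pi_\Lambda\nu}$ vanishes on this coset too.
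\Qed

\Proof{Theorem \ref{th:diff}}
We treat families whose members are all periodic under a discrete group $\Lambda$ of rank $r$, by downward induction on $r$. The theorem is the case $r=0$. Lemma \ref{lm:compact} gives the case $r=n$, so let $r<n$ and $\Pi=\Pi_\Lambda$.

Let $\|y\|$ be the distance from $\bar y$ to the span of $\bar\Lambda$. Fix $c\ge2$ with $P\subset B(0,c-1)$, and a standard group $\Gamma_1\cong\ZZ^{n-r}$ such that $\bar\Lambda+\Gamma_1$ is a lattice. Take $R$ so large that any coset of $\Gamma_1$ has more than twice as many points in the {\em core} $\{\|y\|\le R-3c\}$ as any coset has in the {\em shell} $\{R-3c<\|y\|\le R-c\}$.

Consider $\Lambda$-periodic measures $\mu$ with finitely many atoms modulo $\Lambda$. Call $\mu$ {\em null} if for each standard $\eta>0$ there is a nonzero $D$ in the group ring $\sC[G]$, supported in $B(0,\eta)$, such that
\[ D*f*\mu=0\quad\mbox{on }\{\|y\|<R-c-1-\eta\}. \]
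The group ring is an integral domain, so null measures form a vector space. This space is invariant under translation by $\QQ\Lambda$. We claim that
\begin{equation}\label{eq:unique}
\mbox{if $\mu$ is null and vanishes on the shell, then $\Pi\mu=0$ on the core.}
\end{equation}
Indeed, let $\mu_0$ be the part of $\mu$ in the core. Comparing supports gives $f*(D*\mu_0)=0$ everywhere, so $D*\Pi\mu_0=0$ by Lemma \ref{lm:compact}. For small $\eta$, atoms with different standard parts do not interact in this convolution, and hence $\Pi\mu_0=0$.

\Step{Step 1: finitely many shapes.}
A {\em patch} is the restriction of some $\nu(x+\cdot)$, with $\nu\in{\cal N}$ and $x\in G$, to $\{\|y\|\le R\}$. We show that every patch is a disjoint sum of null measures, each a translate of a member of a fixed finite list.

Write a patch as $p=\sum_{j=1}^Nc_j\delta_{y_j+\Lambda}$, with the $y_j$ in a fixed standard ball. There are finitely many choices of $N$ and $(c_j)$; fix one. Given a standard tuple $b=(b_1,\dots,b_N)$, put $v(p)=(c_j\delta_{y_j-b_j})_j\in{\cal K}^N$, where ${\cal K}$ is the fraction field of $\sC[G]$. Consider the ${\cal K}$-span of the $v(p)$ with $\max_j|\bar y_j-b_j|<\eta$. It decreases with $\eta$, so it equals a fixed space $S_b$ for all standard $\eta\le\eta_b$, where we may take $\eta_b<1/N$. By compactness, finitely many of the $\eta_b$-neighbourhoods account for all patches.

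The space $S_b$ is defined by finitely many equations $\sum_jQ_jv_j=0$ with $Q_j\in\sC[G]$. Let $\Sigma$ be the union of the supports of their coefficients. For $p$ in the neighbourhood of $b$, join $j$ to $k$ if $(y_j-b_j)-(y_k-b_k)\in\Sigma-\Sigma$. The part $p'$ of $p$ belonging to a component of this graph has one of finitely many shapes. Terms from different components cannot cancel in the equations, so the corresponding part $v'$ of $v(p)$ lies in $S_b$. Choose a basis $v(p_l)$ of $S_b$ from the $\eta$-neighbourhood of $b$. Cramer's rule gives $D*p'=\sum_lD_l*p_l$, where $D\ne0$ is supported in $B(0,N\eta)$ and each $D_l$ in $B(0,1)$. Since $f*p_l=0$ on $\{\|y\|<R-c\}$, the measure $p'$ is null.

\Step{Step 2: an annihilator with finite support.}
Let $\Gamma\subset G$ be a finitely generated group containing $\Lambda$, $\Gamma_1$, the steps of $\Pi$, and the differences of atoms within each shape. Put $\Lambda'=\Gamma\cap\QQ\Lambda$ and write $\Gamma=\Lambda'\oplus Z$. In $\Gamma/(\Lambda'+\Gamma_1)$ take a large box $\Psi$, so that its enlargement $\Psi^+$ by those differences has $|\Psi^+|\le2|\Psi|$. Let $X$ be the set of points of $\Gamma$ which lie in the core and project into $\Psi$.

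Fix a character $\chi$ of the finite group $\Lambda'/\Lambda$, and denote $\chi$-components by a subscript. By Step 1, each $\nu(x+\cdot)$ agrees on $X$ with a null measure $\mu$ carried by the points of $\Gamma$ over $\Psi^+$. By \eqref{eq:unique}, the restriction of $\Pi\mu_\chi$ to $X$ is a linear function of the restriction of $\mu_\chi$ to the shell. By the choice of $R$ and $\Psi$, the latter lies in a space of dimension less than $|X\cap Z|$. So the functions $(\Pi\nu)_\chi(x+\cdot)$ do not span all functions on $X\cap Z$, and some nonzero element of $\sC[Z]$ annihilates every $(\Pi\nu)_\chi$. The product $Q$ of these elements over all $\chi$ is nonzero and annihilates every $\Pi\nu$.

We may take $Q$ to have integer coefficients. To see this, regard the family of the $\Pi\nu$ as a single function on ${\cal N}\times G$. Write it as a finite sum $\sum\theta_k\nu_k$, where the $\theta_k$ are linearly independent over $\QQ$ and each $\nu_k$ takes finitely many integer values. If some $\nu_k$ were not a torsion element over $\QQ[Z]$, there would be a $\QQ[Z]$-linear map $\phi$ into the fraction field of $\QQ[Z]$ with $\phi(\nu_k)\ne0$. Extending scalars would give $Q\sum\theta_k\phi(\nu_k)=0$ in the fraction field of $\sC[Z]$, although both factors are nonzero. So some nonzero $Q=\sum_jq_j\tau_{z_j}\in\ZZ[Z]$ annihilates all the $\nu_k$.

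\Step{Step 3: new periods.}
Here we use the dilation argument of Kari and Szabados \cite{KS}; see also \cite{GT1}, \cite{HK}. Put $Q_s=\sum_jq_j\tau_{sz_j}$. For a prime $p$ we have $Q_{sp}\equiv Q_s^p\pmod p$, and the functions $Q_s\nu_k$ are bounded independently of $s$. So $Q_s\nu_k=0$ implies $Q_{sp}\nu_k=0$ when $p$ is large. Let $m$ be the product of the remaining primes. Then $\sum_jq_j\tau_{z_j}(\tau_{mz_j})^l\nu_k=0$ for all $l\ge0$. Combining these equations with the coefficients of the polynomial $\prod_{j\ne0}(Y-\tau_{mz_j})$, we get
\[ \Delta_{v_1}\cdots\Delta_{v_h}\Pi\nu=0\quad(\nu\in{\cal N}),\qquad v_j=m(z_j-z_0)\notin\QQ\Lambda. \]
The configurations $\Delta_{v_2}\cdots\Delta_{v_h}\Pi\nu$ are annihilated by $f$ and are periodic under $\Lambda+\ZZ v_1$. Either they all vanish, or this group is discrete of rank $r+1$. By the inductive hypothesis we can therefore replace $\Delta_{v_1}$ by a product of differences of the required kind. We then do the same with $v_2,\dots,v_h$.
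\Qed

\section{Classes and projections}\label{sec:generic}

We return to the tiling. Apply Theorem \ref{th:diff} to the family $\Delta_{a_1}\delta_{T-x}$, $x\in\sR^3$. For each frame we obtain a finite set $U=U_1\cup U_2\cup U_3$, with $U_i$ nonempty and near $a_i$, such that
\begin{equation}\label{eq:U}
\prod_{u\in U}\Delta_u\delta_T=0
\end{equation}
wherever the origin is placed. We now choose the origin so that three factors suffice.

Fix a finitely generated group $\Gamma\subset G$ and a finite list of subspaces $V$ of $\sR^3$, including $\{0\}$. A {\em progression modulo $V$} with step $w\in\Gamma$ is a sequence $p_0,p_1,\dots$ in $G\cap(T+F)$, for some finite $F\subset\Gamma$, such that the vectors $p_k-p_0-kw$ lie in $V$ and have a common standard bound. We call the origin {\em generic} if the following holds for each $V$: whenever two progressions modulo $V$ have steps $w\approx w'$ and start in the same coset of $\Gamma+V$, we have $w-w'\in V$.

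\begin{lemma}\label{lm:generic}
A generic origin exists.
\end{lemma}

\Proof{Lemma \ref{lm:generic}}
Fix $V$, $F$, $\gamma\in\Gamma$, a standard bound $M$, and steps $w\approx w'$ with $w-w'\notin V$. Call $p_0\in\sR^3$ bad for length $N$ if there are progressions $(p_k)$, $(p_k')$ of length $N$ with these data, such that $p_0'-p_0\in\gamma+V$ and $|p_0'-p_0|\le M$. The points $p_k,p_k'$ of $T+F$ are at distance at most $3M+1$, and their difference is $\gamma+k(w'-w)$ modulo $V$. So such a pair determines $k$, and it determines $p_0$ up to boundedly many choices. Hence the bad points have upper density $O(1/N)$.

Enumerate the countably many choices of the data together with an integer radius. For the $j$-th choice, take $N$ so that the points within that radius of a bad point have upper density less than $2^{-j}$. Any finite number of these sets can be avoided, so by saturation all of them can.
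\Qed

Suppose that $U\subset\Gamma$ and that the origin is generic. A {\em class} is a nonempty intersection $C$ of $T$ with a coset of $\Gamma$. Equation \eqref{eq:U} holds for $\delta_C$; take a minimal subproduct which annihilates $\delta_C$. Omitting one factor $\Delta_u$ leaves a nonzero $u$-periodic measure, and hence a progression with step $u$ in this coset. So there is at most one factor from each $U_i$. Adding factors if necessary, we get
\begin{equation}\label{eq:class}
\Delta_{u_1}\Delta_{u_2}\Delta_{u_3}\delta_C=0,\qquad u_i\in U_i.
\end{equation}
We call $u_1,u_2,u_3$ the {\em labels} of $C$ and of its tiles.

The next lemma concerns prisms $P=B\times[0,1]$, where $B$ is a square or a hexagon with a given frame. Call a product of differences {\em horizontal} if each step is infinitely close to a vector of that frame, viewed in the plane $x_3=0$. A standard number $x$ is {\em regular} if no shadow has its top or bottom in the plane $x_3=x$. The {\em slice} at $x$ consists of the tiles whose shadows meet this plane.

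\begin{lemma}\label{lm:proj}
Let $W$ be a finite set of vectors $\approx e_3$, and $D$ a nonempty horizontal product. There is a horizontal product $D^*$ with the following property. Suppose that, for some origin, $T$ is partitioned into $T_0$ and sets $T_u$, $u\in W$, with $D\delta_{T_0}=0$ and $\Delta_uD\delta_{T_u}=0$. Let $u\in W$, let $\pi$ be the projection along $u$ onto $x_3=0$, and let $x$ be regular. Put
\[ \mu=\sum_{u'\parallel u}\ \frac1{|u'|}\sum_{t}\delta_{\pi t}, \]
where $t$ runs over the tiles of $T_{u'}$ in the slice at $x$. Then $\pi(D^*)\mu=0$.
\end{lemma}

\Proof{Lemma \ref{lm:proj}}
Let $D'$ be the product of the $\Delta_{u'}$ with $u'\in W$ not parallel to $u$. Then
\[ \sum_{u'\parallel u}f*D'D\delta_{T_{u'}}=D'D(f*\delta_T)=0\quad\mbox{on }G. \]
On each line parallel to $u$ the summands are periodic. The sum of their periodic extensions satisfies the recurrence given by $\prod_{u'\parallel u}\Delta_{u'}$, so it vanishes on the whole line. Taking mean values along these lines gives $f_\pi*\pi(D'D)\mu=0$, where $f_\pi$ is the integral of $f$ in the direction $u$.

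Now $f_\pi$ and $B$ satisfy the assumptions of Section \ref{sec:diff}. As the origin, the partition and $x$ vary, the measures $\pi(D'D)\mu$ form a uniform family. By Theorem \ref{th:diff}, one horizontal product $D''$ annihilates them all, for all $u\in W$. The steps of $\pi(D')$ are nonzero and infinitesimal, so $\pi(D')$ can be cancelled. Take $D^*=D''D$.
\Qed

\section{Columns and layers}

In this section we construct tilings when $P$ is a prism. A {\em column} with period $u$ is a subset $t+\ZZ u$ of $T$, where $u$ is infinitely close to an axis vector of the prism. Two columns with parallel periods have equal periods. Indeed, almost every chord of $E$ in this direction which passes close to the centre of $P$ has measure $|u|$.

\begin{lemma}\label{lm:stack}
Let $P=B\times[0,1]$. For $i=0,1$, let $L_i\subset G$ be a planar set near $x_3=i$, consisting of one or two cosets of a discrete group $\Lambda_i$ of rank two. Let $d_i$ be a difference between the cosets ($d_i=0$ if there is only one), and put $S_i=E+L_i$. Suppose that, on $G$,
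\[ f*\delta_{L_0\cup L_1}=1\ \mbox{ for }|x_3-1|<0.6,\qquad f*\delta_{-(L_0\cup L_1)}=1\ \mbox{ for }|x_3|<0.6. \]
Then\\
(a) the two planes are parallel, and $S_0,S_1$ are invariant under the closed internal group $H$ generated by $\Lambda_0+\Lambda_1$;\\
(b) the operator $\tau_{d_0}+\tau_{-d_0}-\tau_{d_1}-\tau_{-d_1}$ annihilates $\one_{S_0}$;\\
(c) $E$ has a lattice tiling if, for some $i$, the plane of $L_i$ contains a lattice coset $L'$ of the same density as $L_i$ such that the $E+t$, $t\in L'$, are disjoint subsets of $S_i$.
\end{lemma}

\Proof{Lemma \ref{lm:stack}}
Let $\Omega_0$ be the union of $S_0$ with the half-space below its middle plane, and $\Omega_1$ the union of $S_1$ with the half-space above its middle plane. These sets are complementary on $G$, so $\Omega_0+w=\Omega_0$ on $G$ for $w\in\Lambda_1$. By $\Lambda_0$-periodicity this holds everywhere. Hence the planes are parallel, and by $\Lambda_1$-periodicity $\Omega_0$ and $\Omega_1$ are complementary everywhere. The same applies to $-L_1$ and $-L_0$.

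Each $L_i$ is centrally symmetric. Translate them so that the centres are $0$ and $c$. Then $-(L_0\cup L_1)=L_0\cup(L_1-2c)$, and therefore
\begin{equation}\label{eq:stack}
(L_0\cup L_1)+2c\,\sZ
\end{equation}
is a translation set. Its even and odd parts cover complementary regions, which gives (a).

Let $g$ be the convolution of $f$ with the Haar measure of $H$ of planar density one. Let $\rho_i$ be the density of $L_i$, and put $\sigma_i=\frac12(\tau_{d_i/2}+\tau_{-d_i/2})$. Averaging over $H$ gives $\one_{S_0}=\rho_0\sigma_0g$ and $\one_{S_1}=\rho_1\sigma_1\tau_cg$. Apply $\rho_0\sigma_0-\rho_1\sigma_1\tau_c$ to the tiling identity for \eqref{eq:stack}:
\[ \sum_{k\in\sZ}\tau_{2kc}(\rho_0^2\sigma_0^2-\rho_1^2\sigma_1^2)g=\rho_0-\rho_1. \]
The terms are supported in disjoint slabs with gaps between them. So $\rho_0=\rho_1$ and $(\sigma_0^2-\sigma_1^2)g=0$, which gives (b).

For (c), take $p\in L'$ and $q\in L_{1-i}$. Since $E+q$ misses $S_i$, the translates of $E$ by the lattice $(L'-p)+\sZ(q-p)$ are disjoint. This lattice has the same density as \eqref{eq:stack}, so they form a tiling.
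\Qed

For the cube, a {\em layer} is a union of columns $p_j+\ZZ u$, $j\in\ZZ$, with $p_j\equiv p_0+jb\pmod{\sR u}$, where $\bar u$ and $\bar b$ are distinct standard basis vectors. Its shadows fill a slab. Two layers are {\em adjacent} if their slabs lie on opposite sides of a common face.

\begin{lemma}\label{lm:layers}
If $P=[0,1]^3$ and $T$ contains two adjacent layers, then $E$ tiles with at most two translates of a lattice.
\end{lemma}

\Proof{Lemma \ref{lm:layers}}
Let the layers be $M_0=\bigcup(p_j+\ZZ u)$, near $x_3=0$, and $M_1=\bigcup(q_j+\ZZ w)$, near $x_3=1$, where $u\approx e_1$.

\Step{(i) $w=u$.}
We imitate the classical tiling of the plane by half-turns of a quadrilateral. Number the columns so that the second coordinates of $\bar p_0$ and $\bar q_0$ differ by at most $\frac12$, and put
\[ T'=\{p_0,p_1\}+\ZZ u+\ZZ(q_1-p_0)+\ZZ(q_0-p_1). \]
The shadows of the columns of $T'$ project to a lattice tiling by squares. Each $2\times2$ block of these columns is a translate of $\{p_0,p_1,q_0,q_1\}+\ZZ u$ or of its negative. By Lemma \ref{lm:reflect}, the block covers exactly once the points near the interior of the union of its shadows. These interiors cover $\RR^3$, so $T'$ is a translation set.

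\Step{(ii) $w$ is not parallel to $u$.}
Put $L_0=\{p_0,p_1\}+\ZZ u+\ZZ(p_2-p_0)$, and define $L_1$ from $M_1$ in the same way. We claim that
\begin{equation}\label{eq:replace}
f*\delta_{L_0}=f*\delta_{M_0}\quad\mbox{for }x_3>0.35.
\end{equation}
Take coordinates in which $u=e_1$ and $p_j=(s_j,j,0)$. The function $f*\delta_{M_0}$ equals $1-f*\delta_{M_1}$ for $0.2<x_3<1.8$, and it vanishes for $x_3>1.1$. So $\phi=\one_{\{x_3>0.3\}}\Delta_wf$ satisfies $\phi*\delta_{M_0}=0$. For $m\in\sZ$, let $\phi_m,f_m$ be the Fourier transforms in $x_1$ at $m$, and put $g_j=e(-ms_j)$. Then
\[ \sum_jg_j\,\phi_m(x_2-j,x_3)=0. \]
If $\phi_m=0$, then on $x_3>0.3$ the function $|f_m|$ is invariant under the nonzero vector $(w_2,w_3)$. Its support is bounded, so $f_m=0$ for $x_3>0.31$.

If $\phi_m\ne0$, we get a nontrivial recurrence $c_0g_j+c_1g_{j+1}+c_2g_{j+2}=0$, because at most three translates of $\phi_m$ overlap. It follows that $g_{j+2}/g_j$ is constant. This is clear if some $c_i=0$. Otherwise the ratios $r_j=g_{j+1}/g_j$ satisfy $|c_0+c_1r_j|=|c_2|$, so they take at most two values; and $r_j,r_{j+1}$ determine each other, so $r_{j+2}=r_j$. In both cases the $m$-th Fourier coefficients in \eqref{eq:replace} agree, which proves the claim.

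The same argument applies to the underside of $M_1$, and to both layers of $-T$. So Lemma \ref{lm:stack} applies, with $d_0=p_1-p_0$ and $d_1=q_1-q_0$. Put $h_i=\Delta_{d_i}\one_{S_i}$. If $h_0=0$, part (c) applies with $L'=p_0+\ZZ u+\ZZ d_0$, and similarly if $h_1=0$. Suppose that both are nonzero.

The function $h_0$ is $H$-invariant, and it vanishes over the interior of the unit strip occupied by the column $p_1+\ZZ u$. If $w\approx e_1$, then $w-u\in H$ is infinitesimal and transversal to this strip, which forces $h_0=0$. So $w\approx e_2$, and we take coordinates with $u=e_1$, $w=e_2$. The $H$-translates of the strip cannot cover the plane, so all second coordinates in $H$ are integers. The same reasoning for $h_1$ gives $H=\sZ^2$. As $2d_0\equiv p_2-p_0\pmod{\sR u}$, we get $d_0=(s,1,0)$ for some $s$, and likewise $d_1=(1,s',0)$. Here $s'$ is not an integer, because $h_1\ne0$.

For fixed $x_3$, the $m$-th Fourier coefficient of $h_0$ in $x_1$ is a function of $x_2$ modulo $1$, supported near one point. By (b) it is annihilated by $2\cos(2\pi ms)-\tau_{s'}-\tau_{-s'}$. Lemma \ref{lm:small} gives $h_0=0$, a contradiction.
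\Qed

\section{Bodies other than the cube}

In this section we prove $(*)$ when $P$ is not a parallelepiped. This proves Theorem \ref{th:lattice}.

The facets of $P$ parallel to an edge form a {\em belt} of length four or six. Consider a typical point on an edge of a shadow, and suppose that the belt has length six. The three facet directions divide a cross-section into six sectors. A shadow fills two sectors if the point is on one of its edges, and three if it is inside a facet. Therefore exactly three shadows meet there, each along an edge. The same count shows that a tiling of the plane by translates of a hexagon is a lattice tiling, up to translation.

\Step{(i) $P$ is not a prism.}
In each of the three types, every facet $F$ has two adjacent edges with belts of length six. Let $o$ be their common vertex. Along an initial segment of the first edge, the neighbouring shadow has a facet $F'$ obtained by sliding $F$ along that edge. If $F'\ne F$, then $F'$ contains a half-disc about $o$, so typical points of the second edge lie inside $F'$. This is impossible. Hence shadows meet facet to facet, and $\bar T$ is a coset of the lattice $L$ generated by the translations between opposite facets.

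For each facet $F$, take a frame whose edge has a belt of length six. We claim that $a_1,a_2,a_1+a_2\notin L$, for a suitable sign of $a_2$. Let $g$ run over the generators of the zonotope $P$. A nonzero $a\in L$ satisfies $|\ell(a)|\ge\sum|\ell(g)|$ for some functional $\ell\ne0$. The vectors $a_1,a_2,a_1\pm a_2$ are signed sums of distinct generators of $F$, so for them $\ell$ must vanish on all other generators. These span $\RR^3$ together with $a_1$. So $\ell$, if it exists, is unique up to a factor, and $\ell(a_1)\ne0$. It follows that $|\ell(a_2)|<\sum|\ell(g)|$. The same inequality holds for $a_1$, since $P$ is not a prism, and for $a_1+a_2$ if $\ell(a_1)\ell(a_2)\le0$. This proves the claim.

Let $\Gamma$ contain the sets $U$ of all these frames, and take a generic origin. For a class $C$, the measure $\nu=\Delta_{u_3}\delta_C$ is supported near one coset of $L$, and its other three translates in \eqref{eq:class} are supported near other cosets. So $\nu=0$. Thus $C$ has a group of periods $\Lambda$ with $\bar\Lambda=L$, and $T$ is a coset of $\Lambda$.

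\Step{(ii) $P=B\times[0,1]$, where $B$ is a hexagon.}
Let $L$ be the lattice of $B$. The shadows of each slice lie over a single coset of $L$. An edge vector $h$ of $B$ satisfies $h,2h\notin L$. Indeed, $L$ is generated by the differences of three alternate edge vectors $h_1,h_2,h_3$, whose only linear relation has three coefficients of the same sign. So $kh_1\in L$, $k>0$, would make $k$ a sum of three positive integers.

Take two frames $(e_3,h_j,v_j)$ of $P$, $j=1,2$, where $v_1,v_2$ generate $L$. Let $\Gamma$ contain both sets $U$, and take a generic origin. A class $C$ satisfies $\Delta_{h_j'}\Delta_{v_j'}\Delta_u\delta_C=0$ with $h_j'\approx h_j$, $v_j'\approx v_j$ and $u\approx e_3$. By genericity we can use the same $u$ for both $j$. For regular $x$, the part of $\Delta_{v_j'}\Delta_u\delta_C$ with $x-1<x_3<x$ lies over at most two cosets of $L$. It has period $h_j'$, so it vanishes. Therefore
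\begin{equation}\label{eq:hex}
\Delta_u\delta_C\ \mbox{ has the periods $v_1'$ and $v_2'$.}
\end{equation}

Suppose first that $\Delta_u\delta_C\ne0$ for some class. By \eqref{eq:hex}, $C$ contains a coset $L_0$ of $\ZZ v_1'+\ZZ v_2'$, whose shadows fill a slab. Let $q$ be a tile directly above this slab, with class $C'$ and vertical label $u'$. If $q-u'\notin T$, then \eqref{eq:hex} for $C'$ puts $q$ in a similar coset $L_1\subset T$. If $q-u'\in T$, then $q-u'\in L_0$, so $C'=C$, and \eqref{eq:hex} gives $L_1=L_0+u\subset T$. Lemmas \ref{lm:reflect} and \ref{lm:stack}(c) now give a lattice tiling.

Otherwise $T$ is a union of columns. Apply Lemma \ref{lm:proj}, with $T_u$ the union of the columns of period $u$, and take standard parts. We get $\Delta_{h_j}\Delta_{v_j}\bar\mu=0$, and hence $\Delta_{v_j}\bar\mu=0$, for $j=1,2$. So all columns are parallel, and they have the same period $u$. Let $p,q,r$ belong to three mutually adjacent columns. In the lattice generated by $u$, $q-p$ and $r-p$, any three mutually adjacent columns form a translate of a subset of $T$ or of $-T$. As in case (i) of Lemma \ref{lm:layers}, this lattice is a translation set.
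\Qed

\section{Near-cubic domains}

It remains to prove $(*)$ for $P=[0,1]^3$. Indices are taken modulo $3$. Let $A_1,A_2,A_3$ be nonempty proper subsets of $\ZZ$. For each $i$, consider the lines of $\ZZ^3$ in direction $i$ with $x_{i+1}\in A_{i+1}$ and $x_{i+2}\notin A_{i+2}$. These lines are pairwise disjoint, and the points on none of them form the set
\[ F=(A_1\times A_2\times A_3)\cup(A_1^c\times A_2^c\times A_3^c). \]
(The same pattern occurs in the study of integer tilings \cite{LL}.) We call a set {\em woven} if it is obtained from $\ZZ^3$ by shifting each of these lines along itself by an amount in $[-\frac12,\frac12]$.

\begin{lemma}\label{lm:structure}
For a suitable origin, either $T$ contains two adjacent layers, or $T$ becomes woven after a linear map infinitely close to the identity.
\end{lemma}

\Proof{Lemma \ref{lm:structure}}
Take $U$ for the frame $e_1,e_2,e_3$. Apply Lemma \ref{lm:proj} in each direction $i$, with $W=U_i$ and $D=\prod_{u\in U\setminus U_i}\Delta_u$. Let $\Gamma$ be generated by $U$ and the steps of the three products $D^*$. Take an origin which is generic for $\Gamma$ and the subspaces $\{0\}$ and $\sR u$, $u\in U$.

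Split each class into its intersections with the cosets of the lattice generated by its labels. Each part is identified with a subset of $\ZZ^3$ and satisfies \eqref{eq:class}. Remove from it a maximal family of disjoint coordinate lines; we call these the {\em removed columns}. If anything is left, we call it a {\em remainder}. A remainder $S$ satisfies \eqref{eq:class} and contains no coordinate line. Consequently
\begin{equation}\label{eq:essential}
\Delta_{u_{j+1}}\Delta_{u_{j+2}}\delta_S\ \mbox{ is nonzero and has period }u_j\qquad(j=1,2,3),
\end{equation}
since a subset of $\ZZ^2$ with vanishing mixed difference is a union of lines.

\Step{Rows.}
Fix a direction $i$ and a slice at a regular value $x_i$. In Lemma \ref{lm:proj}, let $T_0$ consist of the removed columns in the other two directions, and partition the other tiles by their $i$-th labels. The argument for \eqref{eq:class}, now modulo $\sR u$, shows that on each coset of $\pi\Gamma$ the measure $\mu$ is annihilated by two differences, one in each direction of the slice. On a coset of the group generated by their steps, $\mu$ thus has the form $\alpha(k)+\beta(l)$, and its values are $0$ or $\approx1$. So either it depends on only one of $k,l$, or it has no zeros, in which case its tiles fill the slice.

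It follows that the slice is partitioned into {\em rows} of two kinds. A row is either a removed column, or a sequence of tiles outside $T_0$ whose $i$-th labels are parallel to some $u$ and which form a two-sided progression modulo $\sR u$. The shadows of different rows do not overlap, so all rows in the slice have the same direction, which we denote by $\rho_i(x_i)\ne i$. We record two facts.

\smallskip
(A) If the slice contains a removed column, then the $i$-th labels along a row of the second kind are equal. Indeed, $\mu$ then has zeros on each coset, so the weights $1/|u'|$ are constant along rows.

\smallskip
(B) If $t$ is in a remainder with labels $u_1,u_2,u_3$ and its row has direction $j$, then the step of this row is $u_j$ modulo $\sR u_i$. This follows from genericity, since \eqref{eq:essential} supplies a progression with step $u_j$ in $t+\Gamma$.

\Step{(i) There are no remainders.}
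Take a removed column, say in direction $1$, and a slice transversal to it. The row through it consists of tiles on parallel columns, which have equal periods and so form a layer. Say the row has direction $2$. A tile directly above this layer lies on a removed column in direction $1$ or $2$. In the first case use the same slice. In the second, use a slice transversal to the new column; its row there cannot have direction $3$, since it would meet the first layer. In both cases we obtain an adjacent layer.

\Step{(ii) There is a remainder $S$.}
Let $x$ be a point with regular coordinates, lying in the shadow of $t$. If $t$ is on a removed column in direction $j$, then $\rho_i(x_i)=j$ for both $i\ne j$.

If $t$ is in a remainder, the three values $\rho_i(x_i)$ are distinct. For suppose that $\rho_2(x_2)=\rho_3(x_3)=1$. Both rows through $t$ then consist of the tiles whose shadows meet $x+\RR e_1$, and none of these is on a removed column. By (B) their step is $u_1$ modulo $\sR u_2$ and also modulo $\sR u_3$, so it is exactly $u_1$. The remainder thus contains a line, which is false.

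Put $A_i=\{x_i:\rho_i(x_i)=i-1\}$, and define $F$ by the formula above. We have shown that the shadows of the remainders fill $F$, and that those of the removed columns in direction $i$ fill the region $x_{i+1}\in A_{i+1}$, $x_{i+2}\notin A_{i+2}$. Take coordinates in which the labels of $S$ are $e_1,e_2,e_3$ and $S\subset\ZZ^3$. By \eqref{eq:essential}, $S$ meets every coordinate plane $x_i=k$ of $\ZZ^3$. A cube contained in $F$ lies in one of its two product sets. So each $A_i$ is a union of intervals $(k,k+1)$, and we regard it as a subset of $\ZZ$.

Let $t=(x,y,z)\in S$. Choose $x',y',z'$ such that $(x',y,z)$, $(x,y',z)$ and $(x,y,z')$ are not in $S$. By \eqref{eq:class}, the alternating sum of $\one_S$ over the vertices of any box is zero. Hence $t'=(x',y',z')\in S$ and $(x',y',z)\notin S$.

We claim that $t$ and $t'$ lie in different product sets of $F$. If not, then after interchanging two coordinates if necessary, both lie in $A_1\times A_2\times A_3$. Choose points $\xi,\xi'$ with regular coordinates in their shadows. Let $s,s'$ be the tiles whose shadows contain $(\xi_1',\xi_2,\xi_3)$ and $(\xi_1',\xi_2',\xi_3)$. Both are in remainders. Let $u_i$ be the labels of $s$. As $s$ and $t$ share a row, $u_2$ is parallel to $e_2$. By (B),
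\[ s-t\in\ZZ e_1+\sR e_2,\qquad s'-s\in\ZZ u_2+\sR u_3,\qquad s'-t'\in\ZZ e_3+\sR e_1. \]
The first and last relations show that $s$ and $s'$ both have third coordinate $z$. The middle one then makes $s'-s$ parallel to $e_2$. So $s'=(x',y',z)$ exactly, and $s'\in S$. This contradiction proves the claim.

Thus each $A_i$ is nonempty and proper. A box with opposite vertices in the two product sets has no other vertex in $F$, so \eqref{eq:class} gives $S=F$. Finally, consider a removed column in direction $i$ and a slice transversal to it. The row through the column contains a tile of $S$, and the slice contains a removed column. By (A) the column has period $e_i$, and by (B) its other two coordinates are integers. So $T$ is woven.
\Qed

\Proof{Theorem \ref{th:main}}
By Lemmas \ref{lm:layers} and \ref{lm:structure}, we may assume that $T$ is woven. If all shifts in one direction are zero, then $T$ is a union of layers and Lemma \ref{lm:layers} applies. If some $A_i$ or $A_i^c$ contains a half-line, then $T$ is a union of layers within a half-space. By overspill we can move the origin so that this holds on $G$. We may therefore assume that no $A_i$ or $A_i^c$ contains a half-line.

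\Step{Step 1: a periodic woven tiling.}
Choose $y_0<y_1<y_2$ with $y_j\in A_2$ and $y_j-1\notin A_2$. Index the tiles by their positions in $\ZZ^3$ before shifting. Let $\Omega_j$ be the region covered by the tiles with second index less than $y_j$, translated by $-y_je_2$. We claim that two of the $\Omega_j$ coincide.

Put $h_j=\one_{\Omega_j}-\one_{\Omega_0}$. For $x_2>-\frac12$, the only tiles which contribute to $h_j$ are the columns in direction $3$ with second index $y_j-1$ or $y_0-1$. Passing to complements, for $x_2<\frac12$ the only contributions come from the columns in direction $1$ with second index $y_j$ or $y_0$. So $h_j$ is supported near $x_2=0$ and has the periods $e_3$ and $e_1$. The first description shows that $h_j$ vanishes when $x_1$ is near $(k,k+1)$ with $k\notin A_1$. The second shows that it vanishes when $x_3$ is near $(k,k+1)$ with $k\in A_3$. As a function of $(x_1,x_3)$ modulo $1$, $h_j$ is therefore supported near $0$.

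Near an endpoint of an interval of $A_1$, only one column in direction $3$ contributes for each $j$; call its shift $\gamma_j$. There $h_j=N_j\phi$, where $N_j=\tau_{\gamma_je_3}-\tau_{\gamma_0e_3}$ and $\phi$ does not depend on $j$. Hence $N_2h_1=N_1h_2$. In the same way $M_2h_1=M_1h_2$, where $M_j=\tau_{\alpha_je_1}-\tau_{\alpha_0e_1}$ and the $\alpha_j$ are shifts of columns in direction $1$. It follows that
\[ (M_1N_2-M_2N_1)h_1=0. \]
If the $\Omega_j$ were distinct, the $\alpha_j$ would be distinct modulo $1$, and so would the $\gamma_j$. The operator above would then have six distinct atoms $(\alpha_j,\gamma_k)$, $j\ne k$, and Lemma \ref{lm:small} would give $h_1=0$. This proves the claim.

If $\Omega_j=\Omega_k$ with $j<k$, repeat periodically the tiles with second index in $[y_j,y_k)$. This gives a woven tiling which is periodic in direction $2$. Doing the same in the other two directions, we may assume that $T$ is periodic. We may also assume, as above, that some shift in each direction is nonzero.

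\Step{Step 2: $\ZZ^3$ is a translation set.}
As $T$ has density one, $|E|=1$. Let $m_i\in(0,1)$ be the density of $A_i$. Let $\omega_i$ be the distribution of the shifts in direction $i$ over a period; it is a probability measure on the circle with finite support. Suppose that $\ft f(k)\ne0$ for some nonzero $k\in\sZ^3$, and put $X_i=1-\ft{\omega_i}(k_i)$. The Fourier coefficient of $\delta_T$ at $k$ must vanish, that is,
\begin{equation}\label{eq:sum}
\sum_im_{i+1}(1-m_{i+2})X_i=1.
\end{equation}
We claim that also
\begin{equation}\label{eq:ratio}
m_{i+1}X_i=(1-m_i)X_{i+1}\qquad(i=1,2,3).
\end{equation}

Take $i=1$. We may assume that $(k_1,k_2)\ne0$. Let $g(x_3)$ be the Fourier transform of $f$ in $(x_1,x_2)$ at $(k_1,k_2)$. The tiling identity gives $g*\mu=0$, where
\[ \mu=\sum_z\phi(z)\delta_z+m_1(1-m_2)(\omega_3-\delta_0)*\delta_\ZZ \]
and $\phi(z)$ is the mean of $e(-k_1t_1-k_2t_2)$ over the tiles with third index $z$. Taking a difference, we find that $\sum_z(\phi(z)-\phi(z-1))\,g(x_3-z)=0$.

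If $\phi$ were not constant, $g$ would vanish near $(0,1)$, so its periodization would be supported near one point of the circle. This periodization is annihilated by the average of $\mu$ modulo $1$, which is nonzero because $\omega_3\ne\delta_0$. Lemma \ref{lm:small} would give $\ft f(k)=0$. So $\phi$ is constant. Its mean over $A_3^c$ is $1-m_2X_1$ and its mean over $A_3$ is $1-(1-m_1)X_2$. This proves \eqref{eq:ratio}.

By \eqref{eq:sum} and \eqref{eq:ratio}, each $X_i$ equals a positive number $c_i$ which does not depend on $k$. So the periodic function $h=f*\delta_{\ZZ^3}-1$ is annihilated, in each variable $x_i$ separately, by the nonzero measure $\omega_i+(c_i-1)\delta_0$. But $h$ is supported near the three coordinate planes of the torus. Lemma \ref{lm:small}, applied on lines in direction $1$, shows that $h$ is supported near the planes $x_2=0$ and $x_3=0$. Applied in direction $2$ and then in direction $3$, it shows that $h=0$. This completes the proof of $(*)$.
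\Qed

\Proof{Corollary \ref{cor}}
We return to a standard set $E$. The lattice case is Fuglede's theorem \cite{Fug}, so suppose that the disjoint union $\Omega=E\cup(E+d)$ is a fundamental domain of a lattice $\Lambda$. Then $(1+e(-\xi\cdot d))\ft{\one_E}(\xi)=0$ for all nonzero $\xi$ in the dual lattice $\Lambda^*$. Split $\Lambda^*$ into $\Sigma_0$ and $\Sigma_1$, according as $\xi\cdot d$ lies in $[0,\frac12)$ or in $[\frac12,1)$ modulo $1$. The exponentials with frequencies in $\Sigma_i$ are orthogonal on $E$. By Bessel's inequality,
\[ \sum_{\xi\in\Sigma_i}|\ft g(\xi)|^2\le|E|\,\|g\|_2^2\qquad(g\in L^2(E),\ i=0,1). \]
By Parseval's identity on $\Omega$, the two sums add up to $2|E|\,\|g\|_2^2$. So equality holds, and the exponentials with frequencies in $\Sigma_0$ form an orthogonal basis of $L^2(E)$.
\Qed

\end{document}
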